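\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\E{\mathbb{E}}
\def\e{\mathrm{e}}
\newcommand{\dlat}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[The realization of volume coefficients]%
{The realization of volume coefficients of geodesic balls and the heat
invariants of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

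\begin{abstract}
For every $m\in\N$ and all sufficiently large $n$, we show that any $m$
real numbers occur as the first $m$ coefficients in the expansion of the
volume of small geodesic balls of a closed, non-flat, locally homogeneous
$n$-manifold. In particular, non-flat manifolds can have Euclidean ball
volumes up to any finite order, which settles the question left open by
the examples of Gray and Vanhecke and of Kowalski. The proof reduces this
question to a moment problem. The same reduction shows that no fixed
number of heat invariants determines the round sphere in all dimensions.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $M$ be a connected Riemannian manifold of dimension $n$. It is called
{\em locally homogeneous} if any two points have neighborhoods which are
isometric by a map sending one point to the other, and {\em closed} if it
is compact and has no boundary. We denote by $V_M(p,r)$ the volume of the
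geodesic ball with center $p\in M$ and radius $r$, and by $\kappa_n$ the
volume of the unit ball of $\R^n$. The sphere and the hyperbolic space,
with curvatures $1$ and $-1$, are written $\s^n$ and $\h^n$. For $t>0$,
$M^t$ stands for $M$ with its metric tensor divided by $t$. Finally,
$\inter A$, $\conv A$ and $\pos A$ are the interior, the convex hull and
the positive hull of a set $A\subset\R^m$.

As $r\to0$, the volume of a geodesic ball has an asymptotic expansion
\begin{equation}\label{e:expansion}
V_M(p,r)\sim\kappa_nr^n\Bigl(1+\sum_{j\geq1}a_j(M,p)\,r^{2j}\Bigr).
\end{equation}
We call the numbers $a_j(M,p)$ the {\em volume coefficients} of $M$, and we
omit $p$ when $M$ is locally homogeneous. In terms of the curvature tensor
$\Rm$, the Ricci tensor $\Ric$ and the scalar curvature $\tau$, the first
two are
\[
a_1=-\frac{\tau}{6(n+2)},\qquad
a_2=\frac{8|\Ric|^2-3|\Rm|^2+5\tau^2-18\Delta\tau}{360(n+2)(n+4)}
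\]
(see \cite{Gr}), and the formulas quickly become unmanageable as $j$ grows.

The {\em volume conjecture} of Gray and Vanhecke \cite{GV} asserts that $M$
is flat if $V_M(p,r)=\kappa_nr^n$ for all $p$ and all small $r$. There are
analogous conjectures for $\s^n$ and $\h^n$. In \cite{GV} the conjecture is
proved, among other cases, when $n\leq3$, when $\Ric$ is semi-definite and
when $M$ is conformally flat. In each of these three cases the equations
$a_1=a_2=0$ already force flatness. So one is led to the following problem:
\begin{quote}
{\em Is there an $m\in\N$ such that every manifold on which
$a_1,\dots,a_m$ vanish identically is flat?}
\end{quote}
Gray and Vanhecke ruled out $m=2$ and, with a manifold of dimension $734$,
also $m=3$. In 1980, Kowalski \cite{Ko} introduced the additive volume
invariants and used them to construct a non-flat product of homogeneous
spaces with $V_M(r)=\kappa_nr^n\bigl(1+O(r^{16})\bigr)$, which rules out
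$m=7$. We are not aware of any example of higher order.

The problem is a special case of a realization question: which tuples of
real numbers are the first $m$ volume coefficients of a non-flat, locally
homogeneous manifold? A question of this type has been answered in convex
geometry by Alonso-Guti\'errez, Henk and Hern\'andez Cifre \cite{AHH}, for
the coefficients of the dual Steiner formula. Their idea is to read the
coefficients as the moments of a measure on the positive half-line, and to
realize geometrically every interior point of the convex hull of the moment
curve.

In this paper we transfer that idea to \eqref{e:expansion}, the measure
being now the distribution of the scale factors in a Riemannian product. It
turns out that in high dimensions there is no restriction at all.

\begin{theorem}\label{t:main}
For every $m\in\N$ there exists $n(m)\in\N$ with the following property.
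For each $n\geq n(m)$ there is a closed $n$-dimensional manifold which
carries, for every $(\omega_1,\dots,\omega_m)\in\R^m$, a locally
homogeneous metric with indefinite Ricci tensor and
\[
a_j=\omega_j\quad\text{ for all }\;j=1,\dots,m.
\]
\end{theorem}

Since $n(m)$ does not depend on the tuple, we may prescribe the
coefficients of any model space of the same dimension. Thus the above
problem has a negative answer, and so do its spherical and hyperbolic
versions.

\begin{corollary}\label{c:space_forms}
Let $m\in\N$, $n\geq n(m)$, and let $M_0$ be one of $\R^n$, $\s^n$, $\h^n$.
Then there exists a closed, locally homogeneous $n$-manifold $M$, which is
not Einstein, such that
\[
V_M(r)=V_{M_0}(r)\bigl(1+O(r^{2m+2})\bigr).
\]
\end{corollary}

Products of rescaled homogeneous spaces already appear in \cite{GV,Ko}, and
the invariants we work with are, up to normalization, those of Kowalski. In
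order to surround the origin with the corresponding moment curves, one has
to know that each of these invariants takes both signs. This is the main
new ingredient. We obtain it, for all orders at once, from the two
non-flat surfaces of constant curvature and two families of nilpotent Lie
groups whose dimension tends to infinity.

Our construction also yields exact equality at finitely many radii.
Moreover, it bears on the question of Kowalski and Vanhecke \cite{KV}
whether $M$ must be locally homogeneous if the volume of small balls does
not depend on their center.

\begin{theorem}\label{t:further}
Let $m\in\N$ and $n\geq n(m)$.
\begin{enumerate}\itemsep0pt
\item[(a)] For any $0<r_1<\dots<r_m$ there is a closed, non-flat, locally
homogeneous $n$-manifold $M$, with injectivity radius larger than $r_m$,
such that $V_M(p,r_i)=\kappa_nr_i^n$ for all $p\in M$ and $i=1,\dots,m$.
\item[(b)] There is an $(n+1)$-manifold which is not locally homogeneous
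and on which $a_1,\dots,a_m$ vanish identically. There is also a complete
$(n+1)$-manifold which is not locally homogeneous and on which they
coincide everywhere with those of $\h^{n+1}$.
\end{enumerate}
\end{theorem}

We stress that we settle neither the volume conjecture nor the question of
\cite{KV}, both of which involve all the coefficients. What our results
show is that neither can be proved with a number of coefficients that is
bounded independently of the dimension.

\smallskip

A similar situation occurs in spectral geometry. If $M$ is closed, the
eigenvalues $\nu_i$ of its Laplacian determine the {\em heat invariants}
$A_j(M)$ through
\[
\sum_i\e^{-s\nu_i}\sim(4\pi s)^{-n/2}\sum_{j\geq0}A_j(M)s^j,\qquad s\to0^+,
\]
where $A_0(M)$ is the volume of $M$. Using $A_0,\dots,A_3$, Tanno \cite{Ta}
proved that $\s^n$ is determined by its spectrum for $n\leq6$ (see
\cite{BGV} for the lowest dimensions). We show that no fixed list of heat
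invariants can do this for all $n$.

\begin{theorem}\label{t:heat}
For every $m\in\N$ there exists $n'(m)\in\N$ such that, for all
$n\geq n'(m)$, $\omega_0>0$ and $\omega_1,\dots,\omega_m\in\R$, there is a
closed, locally homogeneous $n$-manifold $M$ with indefinite Ricci tensor
and $A_j(M)=\omega_j$ for $j=0,\dots,m$. In particular, one can have
$A_j(M)=A_j(\s^n)$ for $j=0,\dots,m$.
\end{theorem}

Section \ref{s:volume} develops the relation with the moment problem and
contains the proofs of Theorems \ref{t:main} and \ref{t:further}. Theorem
\ref{t:heat} is proved in Section \ref{s:heat}.

\section{Volume coefficients and the moment problem}\label{s:volume}

With a locally homogeneous $n$-manifold $M$ we associate the formal power
series
\[
Z_M(s)=1+\sum_{j\geq1}(n+2)(n+4)\cdots(n+2j)\,a_j(M)s^j,
\]
and we define its {\em additive volume invariants} $\lambda_j(M)$ (cf.
\cite{Ko}) by
\[
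\log Z_M(s)=\sum_{j\geq1}\lambda_j(M)s^j.
\]
Let $\xi$ be a standard Gaussian vector in $\R^n$. If $f$ is smooth near
the origin of $\R^n$ and $f_d$ is the homogeneous part of degree $d$ of its
Taylor series, we write
\[
\E f\bigl(\sqrt{s}\,\xi\bigr)=\sum_{j\geq0}\E f_{2j}(\xi)\,s^j.
\]
In other words, we expand first and take expectations term by term; the
odd terms have mean zero. The first lemma gathers the formal properties of
these objects.

\begin{lemma}\label{l:basic}
Let $M,M'$ be locally homogeneous, $n=\dim M$, and let $t>0$.
\begin{enumerate}\itemsep0pt
\item[i)] If $f$ is smooth near $0\in\R^n$ and
$V_M(r)=\int_{|v|<r}f(v)\,\dlat v$ for all small $r$, then
$Z_M(s)=\E f\bigl(\sqrt{s}\,\xi\bigr)$.
\item[ii)] $\lambda_j(M\times M')=\lambda_j(M)+\lambda_j(M')$ and
$\lambda_j(M^t)=t^j\lambda_j(M)$. If $M$ is flat, then $\lambda_j(M)=0$.
\item[iii)] For fixed $n$ and $m$, the tuples $(a_1,\dots,a_m)$ and
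$(\lambda_1,\dots,\lambda_m)$ correspond to each other under a
homeomorphism of $\R^m$ fixing the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_j$ be the mean of $f_{2j}$ over the unit sphere. Polar coordinates
give $a_j(M)=nc_j/(n+2j)$ and
$\E f_{2j}(\xi)=n(n+2)\cdots(n+2j-2)\,c_j$, which proves i).

In particular, i) applies to the volume density $\theta_M$ in normal
coordinates. It satisfies
$\theta_{M\times M'}(v,v')=\theta_M(v)\theta_{M'}(v')$ and
$\theta_{M^t}(v)=\theta_M\bigl(\sqrt{t}\,v\bigr)$, and it equals $1$ in the
flat case. Hence $Z_{M\times M'}=Z_MZ_{M'}$ and $Z_{M^t}(s)=Z_M(ts)$, and
ii) follows.

Finally, $\lambda_j$ is a positive multiple of $a_j$ plus a polynomial in
$a_1,\dots,a_{j-1}$ without constant term, which gives iii).
\end{proof}

Suppose now that $M$ is a product of rescaled copies of $M_1,\dots,M_k$,
and let $\mu_i$ be the measure on $(0,\infty)$ having a unit mass at $t$
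for each factor $M_i^t$. Then Lemma \ref{l:basic} ii) reads
\begin{equation}\label{e:moments}
\lambda_j(M)=\sum_{i=1}^k\lambda_j(M_i)\int_0^\infty t^j\,\dlat\mu_i(t).
\end{equation}
So, prescribing the volume coefficients of $M$ is a truncated moment
problem.

\subsection{Sums of points on moment curves}

By Riesz's theorem (see e.g. \cite{KN}), the moment vectors of probability
measures on a compact interval fill the convex hull of the moment curve. As
in \cite{AHH}, the points that can be realized with room to spare are the
interior ones. Here that room is used to make all the masses integers, in
the spirit of the averaging theorem of Seymour and Zaslavsky \cite{SZ}.

Given real numbers $\ell_{ij}$, $1\leq i\leq k$, $1\leq j\leq m$, we write
\[
\alpha_i(t)=(\ell_{i1}t,\ell_{i2}t^2,\dots,\ell_{im}t^m),\qquad
\mathcal{C}=\bigl\{\alpha_i(t):1\leq i\leq k,\;t>0\bigr\}\subset\R^m.
\]

\begin{proposition}\label{p:moment}
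The following statements are equivalent.
\begin{enumerate}\itemsep0pt
\item[(a)] For each $j$, one of the numbers $\ell_{1j},\dots,\ell_{kj}$ is
positive and another one is negative.
\item[(b)] $0\in\inter\conv\mathcal{C}$.
\item[(c)] There is a finite sequence of indices $i_1,\dots,i_L$, in which
each of $1,\dots,k$ occurs, such that the map
\[
\Psi:(0,\infty)^L\longrightarrow\R^m,\qquad
\Psi(t_1,\dots,t_L)=\sum_{l=1}^L\alpha_{i_l}(t_l),
\]
is surjective and has a continuous right inverse on a neighborhood of the
origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (c) implies (a). If (b) fails, there is $c\in\R^m\setminus\{0\}$
such that $\sum_jc_j\ell_{ij}t^j\geq0$ for all $i$ and all $t>0$. Let $j$
be the smallest index with $c_j\neq0$. Dividing by $t^j$ and letting
$t\to0$ we get $c_j\ell_{ij}\geq0$ for all $i$, so (a) fails. Hence (a)
implies (b).

Now we assume (b), so that $\pos\mathcal{C}=\R^m$. Since $\alpha_i(0)=0$, a
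vector orthogonal to all the tangent vectors $\alpha_i'(t)$, $t>0$, is
orthogonal to $\mathcal{C}$, and so it vanishes. Thus there is a basis
$\alpha_{i_1}'(t_1^0),\dots,\alpha_{i_m}'(t_m^0)$ of $\R^m$. By the inverse
function theorem,
\[
\Phi(t_1,\dots,t_m)=\alpha_{i_1}(t_1)+\dots+\alpha_{i_m}(t_m)
\]
maps an open neighborhood $U\subset(0,\infty)^m$ of
$t^0=(t_1^0,\dots,t_m^0)$ diffeomorphically onto an open set $W$. The
vector $-\Phi(t^0)-\sum_{i=1}^k\alpha_i(1)$ belongs to $\pos\mathcal{C}$,
and therefore
\[
\Phi(t^0)=-\sum_{p=1}^qw_px_p,\qquad w_p>0,\quad x_p\in\mathcal{C},
\]
where all the points $\alpha_i(1)$ are among the $x_p$. As $W$ is open,
there are positive integers $d,d_1,\dots,d_q$ with
$-\sum_p(d_p/d)x_p\in W$. Then
\[
t\longmapsto d\,\Phi(t)+\sum_{p=1}^qd_px_p
\]
maps $U$ diffeomorphically onto an open set containing the origin. Its
values are sums of $L=dm+d_1+\dots+d_q$ points of $\mathcal{C}$, always
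taken from the same sequence of curves. This defines $\Psi$ and provides
the local right inverse.

Finally, multiplying all the $t_l$ by $\varepsilon>0$ multiplies the $j$-th
coordinate of $\Psi$ by $\varepsilon^j$. So the image of $\Psi$ is
invariant under these dilations. Since it contains a neighborhood of the
origin, it is all of $\R^m$.
\end{proof}

\subsection{Realizing volume coefficients: proof of Theorem \ref{t:main}}

In view of \eqref{e:moments} and Proposition \ref{p:moment}, we have to
show that every $\lambda_j$ takes both signs. For odd $j$, surfaces
suffice.

\begin{lemma}\label{l:surfaces}
For all $j\in\N$ we have $\lambda_j(\s^2)=(-1)^j\lambda_j(\h^2)\neq0$.
\end{lemma}

\begin{proof}
The volume densities of $\h^2$ and $\s^2$ are $\sinh|v|/|v|$ and
$\sin|v|/|v|$, and $\E|\xi|^{2j}=2^jj!$ in the plane. Hence
\[
Z_{\h^2}(s)=\sum_{j\geq0}\frac{s^j}{1\cdot3\cdots(2j+1)},\qquad
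Z_{\s^2}(s)=Z_{\h^2}(-s).
\]
The series $Z=Z_{\h^2}$ has constant term $1$, and its coefficients lie in
the ring of rational numbers with odd denominator. So the coefficients of
$sZ'/Z=\sum_jj\lambda_j(\h^2)s^j$ lie in this ring too. Modulo $2$ we have
$Z\equiv1/(1-s)$, and then $sZ'/Z\equiv s/(1-s)$. Therefore
$j\lambda_j(\h^2)\equiv1$ for every $j$.
\end{proof}

\begin{remark}
If $M$ is a product of surfaces with constant curvatures $K_l$, then
$\lambda_j(M)/\lambda_j(\s^2)=\sum_lK_l^j$. These numbers are the moments
of a single measure on $\R$, and so they satisfy Hankel inequalities like
those of \cite{AHH}. In particular, other factors are needed for even $j$.
\end{remark}

These factors will be two-step nilpotent groups (see e.g. \cite{Eb}). Let
$J_1,\dots,J_q$ be skew-symmetric $p\times p$ matrices, and put
$J_\zeta=\sum_i\zeta_iJ_i$ for $\zeta\in\R^q$. We denote by $G_J$ the space
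$\R^p\times\R^q$ endowed with the metric
\begin{equation}\label{e:metric}
|\dlat x|^2+\sum_{i=1}^q
\Bigl(\dlat y_i-\frac12\langle J_ix,\dlat x\rangle\Bigr)^2,
\end{equation}
whose volume element is the Lebesgue measure. This metric is left-invariant
for the group law
\[
(x,y)(x',y')=\Bigl(x+x',
\bigl(y_i+y_i'+\tfrac12\langle J_ix,x'\rangle\bigr)_{i=1}^q\Bigr).
\]
If the $J_i$ have integer entries, then $\Z^p\times\frac12\Z^q$ is a
cocompact lattice, and so $G_J$ covers a closed manifold.

We will use the following functions of $\rho$, which are analytic near $0$;
here $u=\sqrt{\rho}/2$:
\[
\varphi(\rho)=\frac{\sin^2u}{u^2}=1-\frac{\rho}{12}+\cdots,\qquad
\chi(\rho)=1-u\cot u=\frac{\rho}{12}+\frac{\rho^2}{720}+\cdots.
\]
The partial fraction expansion
$\chi(\rho)=\sum_{k\geq1}2\rho/(4\pi^2k^2-\rho)$ shows that the
coefficients of $\rho,\rho^2,\dots$ in $\chi$ are all positive. Moreover,
differentiation gives
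\begin{equation}\label{e:chi'}
2\rho\,\varphi(\rho)\chi'(\rho)=1-\varphi(\rho)\bigl(1-\chi(\rho)\bigr).
\end{equation}
The next lemma is obtained from the classical action function of these
groups (cf. \cite{Ga}).

\begin{lemma}\label{l:density}
For small $\zeta\in\R^q$ let $D_\zeta=\varphi(-J_\zeta^2)^{1/2}$ and
$T(x,\zeta)=\frac12\bigl\langle x,\chi(-J_\zeta^2)x\bigr\rangle$. Let $T''$
be the Hessian matrix of $T$ with respect to $\zeta$, for fixed $x$, and
\[
f(v,\zeta)=\det D_\zeta\,\det\bigl(I+T''(D_\zeta v,\zeta)\bigr).
\]
Then $Z_{G_J}(s)=\E f\bigl(\sqrt{s}\,\xi\bigr)$.
\end{lemma}

\begin{proof}
By the Euler-Lagrange equations of \eqref{e:metric}, the geodesic
$(\gamma,y)$ which leaves the origin with velocity $(v,\zeta)$ satisfies
\begin{equation}\label{e:geodesic}
\ddot\gamma=J_\zeta\dot\gamma,\qquad
\dot y_i=\zeta_i+\frac12\langle J_i\gamma,\dot\gamma\rangle.
\end{equation}
Hence
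\[
x:=\gamma(1)=\int_0^1\e^{tJ_\zeta}v\,\dlat t=\e^{J_\zeta/2}D_\zeta v,
\]
and, for small $\zeta$, we may regard $\gamma$ as a smooth function of
$(x,\zeta)$. Let
\[
S(x,\zeta)=\frac12\int_0^1
\bigl(|\dot\gamma|^2-\langle J_\zeta\gamma,\dot\gamma\rangle\bigr)\,\dlat t.
\]
The first equation in \eqref{e:geodesic} says that $\gamma$ is a critical
point of this integral among the paths from $0$ to $x$. Consequently
\[
\frac{\partial S}{\partial\zeta_i}
=-\frac12\int_0^1\langle J_i\gamma,\dot\gamma\rangle\,\dlat t
=\zeta_i-y_i(1).
\]
On the other hand, integration by parts yields
\[
S(x,\zeta)=\frac12\bigl\langle x,\dot\gamma(1)\bigr\rangle
=\frac12\bigl\langle x,\e^{J_\zeta/2}D_\zeta^{-1}x\bigr\rangle
=\frac12|x|^2-T(x,\zeta),
\]
because the symmetric part of $\e^{J_\zeta/2}D_\zeta^{-1}$ is
$I-\chi(-J_\zeta^2)$. So the Riemannian exponential map is the composition
of
\[
(v,\zeta)\longmapsto\bigl(\e^{J_\zeta/2}D_\zeta v,\zeta\bigr)
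\quad\text{ and }\quad
(x,\zeta)\longmapsto\bigl(x,\zeta+\nabla_\zeta T(x,\zeta)\bigr),
\]
and its Jacobian determinant equals $f\bigl(\e^{J_\zeta/2}v,\zeta\bigr)$.
Since $\e^{J_\zeta/2}$ is a rotation, this function and $f$ have the same
integral over every small ball centered at the origin. Lemma
\ref{l:basic} i) concludes the proof.
\end{proof}

For $N\geq2$ we consider two groups of dimension $2N+1$, both given by
integer matrices:
\begin{itemize}\itemsep0pt
\item the Heisenberg group $P_N$, for which $p=2N$, $q=1$ and $J_1$ is the
standard complex structure of $\R^{2N}$;
\item the group $Q_N$, for which $p=N+1$, $q=N$ and
$J_\zeta(z,w)=\bigl(-\langle\zeta,w\rangle,z\zeta\bigr)$ for
$(z,w)\in\R\times\R^N$.
\end{itemize}

\begin{proposition}\label{p:limits}
Coefficient by coefficient,
\[
\lim_{N\to\infty}Z_{P_N}\Bigl(\frac{s}{N}\Bigr)=\sqrt{1+\frac{s}{6}}
\quad\text{ and }\quad
\lim_{N\to\infty}Z_{Q_N}\Bigl(\frac{s}{N}\Bigr)
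=\sqrt{\frac{1+\chi(s)}{1-\chi(s)}}.
\]
In particular, if $j$ is even, then $\lambda_j(P_N)<0<\lambda_j(Q_N)$ for
all large $N$.
\end{proposition}

\begin{proof}
We begin with the rule by which both limits are computed. Below,
$g_0,g_1,R,R'$ are independent random variables. The first two are standard
Gaussian, whereas $R,R'$ depend on $N$ and all their moments tend to $1$.
Let us call a power series in $s$ {\em regular} if each coefficient is a
fixed polynomial in $1/N,g_0,g_1,R,R'$. The expectation of a regular series
converges, coefficient by coefficient, to the expectation of the series
obtained by putting $1/N=0$ and $R=R'=1$. If $F$ is regular without
constant term and $c$ is a fixed integer, then
\[
\Bigl(1+\frac{F}{N}\Bigr)^{N-c}=\sum_{k\geq0}\binom{N-c}{k}N^{-k}F^k
\]
is regular, and it agrees with $\exp F$ at $1/N=0$. We also recall that
\begin{equation}\label{e:gauss}
\E\exp(Fg_0^2)=(1-2F)^{-1/2}
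\end{equation}
for every non-random series $F$ without constant term.

First we deal with $P_N$. With $\rho=\zeta^2$ we have $-J_\zeta^2=\rho I$
and $T=\chi(\rho)|x|^2/2$. So the function of Lemma \ref{l:density} is
\[
f(v,\zeta)=\varphi(\rho)^N
\Bigl(1+\bigl(\chi'(\rho)+2\rho\chi''(\rho)\bigr)\varphi(\rho)|v|^2\Bigr).
\]
Substituting $(v,\zeta)=\sqrt{s/N}\,\xi$ we get $\rho=sg_0^2/N$ and
$|v|^2=2sR$, where $2NR$ is the sum of the squares of $2N$ independent
standard Gaussian variables. The resulting series is regular, and hence
\[
\lim_{N\to\infty}Z_{P_N}\Bigl(\frac{s}{N}\Bigr)
=\Bigl(1+\frac{s}{6}\Bigr)\,\E\exp\Bigl(-\frac{sg_0^2}{12}\Bigr)
=\sqrt{1+\frac{s}{6}}.
\]

Next we consider $Q_N$. Let $\zeta\neq0$, $\rho=|\zeta|^2$ and
$\psi(\rho)=\chi(\rho)/\rho$. Now $-J_\zeta^2$ is $\rho$ times the
orthogonal projection onto the plane spanned by $(1,0)$ and $(0,\zeta)$.
Thus $\det D_\zeta=\varphi(\rho)$ and, for $x=(z,w)$ and
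$\eta=\langle\zeta,w\rangle$,
\[
T=\frac12\bigl(\chi(\rho)z^2+\psi(\rho)\eta^2\bigr).
\]
Differentiating twice, and omitting the argument $\rho$, we obtain
\[
\begin{split}
T''={} & (\chi'z^2+\psi'\eta^2)I+2(\chi''z^2+\psi''\eta^2)\zeta\zeta^{\top}\\
 & +2\psi'\eta\,(\zeta w^{\top}+w\zeta^{\top})+\psi\,ww^{\top}.
\end{split}
\]
We write $w=w_1\zeta/|\zeta|+w'$ with $w'\perp\zeta$, and take an
orthonormal basis of $\R^N$ whose first two vectors have the directions of
$\zeta$ and $w'$. In this basis $T''$ consists of a $2\times2$ block and a
multiple of the identity, and so
\begin{equation}\label{e:f_Q}
f=\varphi\,(1+A)^{N-2}\Bigl[(1+A+B)\bigl(1+A+\psi|w'|^2\bigr)-C\Bigr],
\end{equation}
where
\[
\begin{split}
A & =\chi'z^2+\rho\psi'w_1^2,\\
B & =2\rho\chi''z^2+(2\rho^2\psi''+4\rho\psi'+\psi)w_1^2,\\
C & =(2\rho\psi'+\psi)^2w_1^2|w'|^2.
\end{split}
\]
Here $x=D_\zeta v$. That is, if $v=\bigl(v_0,v_1\zeta/|\zeta|+v'\bigr)$
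with $v'\perp\zeta$, then $z^2=\varphi v_0^2$, $w_1^2=\varphi v_1^2$ and
$w'=v'$. Substituting $(v,\zeta)=\sqrt{s/N}\,\xi$ we get
\[
v_0^2=\frac{sg_0^2}{N},\qquad v_1^2=\frac{sg_1^2}{N},\qquad
\rho=sR,\qquad |v'|^2=sR'.
\]
The variables $NR$ and $NR'$ are sums of $N$ and $N-1$ squares of
independent standard Gaussian variables, and $g_0,g_1,R,R'$ are independent
by the rotation invariance of $\xi$.

Now $NA$, $NB$ and $NC$ are regular series without constant term. So
\eqref{e:f_Q} is regular and, with all the functions evaluated at $s$,
\[
\lim_{N\to\infty}Z_{Q_N}\Bigl(\frac{s}{N}\Bigr)
=\varphi\,(1+\chi)\,
\E\exp\bigl(s\varphi\chi'g_0^2+s^2\varphi\psi'g_1^2\bigr).
\]
From \eqref{e:chi'} and $s^2\psi'=s\chi'-\chi$ we get
\[
1-2s\varphi\chi'=\varphi\,(1-\chi)\quad\text{ and }\quad
1-2s^2\varphi\psi'=\varphi\,(1+\chi).
\]
Hence, by \eqref{e:gauss}, the limit equals $\sqrt{(1+\chi)/(1-\chi)}$.

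Finally we take logarithms. On one hand,
\[
\lim_{N\to\infty}N^{-j}\lambda_j(P_N)=\frac{(-1)^{j-1}}{2j\,6^j}.
\]
On the other hand, $N^{-j}\lambda_j(Q_N)$ tends to the coefficient of $s^j$
in $\chi+\chi^3/3+\chi^5/5+\cdots$, which is positive because the
coefficients of $\chi$ are.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:limits} we can fix $N$ such that
$\lambda_j(P_N)<0<\lambda_j(Q_N)$ for all even $j\leq m$. Let $M_1=\s^2$,
let $M_2$ be a closed hyperbolic surface, and let $M_3,M_4$ be closed
quotients of $P_N,Q_N$. Together with Lemma \ref{l:surfaces}, our choice of
$N$ ensures that the numbers $\ell_{ij}=\lambda_j(M_i)$ satisfy condition
(a) of Proposition \ref{p:moment}. Let $i_1,\dots,i_L$ and $\Psi$ be as in
condition (c), and put $n(m)=\sum_l\dim M_{i_l}$.

For $n\geq n(m)$ we fix a flat torus $F$ of dimension $n-n(m)$, and
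consider
\begin{equation}\label{e:family}
M(t)=M_{i_1}^{t_1}\times\dots\times M_{i_L}^{t_L}\times F,
\qquad t\in(0,\infty)^L.
\end{equation}
These are locally homogeneous metrics on one closed $n$-manifold. Their
Ricci tensor is indefinite, since $M_1$ and $M_2$ occur among the factors.
By \eqref{e:moments},
\[
\Bigl(\lambda_1\bigl(M(t)\bigr),\dots,\lambda_m\bigl(M(t)\bigr)\Bigr)=\Psi(t),
\]
and this takes every value in $\R^m$. Lemma \ref{l:basic} iii) shows that
the same holds for $(a_1,\dots,a_m)$.
\end{proof}

\subsection{Further examples: proof of Theorem \ref{t:further}}

For the first assertion we use the continuous right inverse in Proposition
\ref{p:moment}. The second one follows from Corollary \ref{c:space_forms}
by means of warped products.

\begin{proof}[Proof of Theorem \ref{t:further}]
We start with (a). By Proposition \ref{p:moment} (c) and Lemma
\ref{l:basic} iii), there are a closed ball $B\subset\R^m$ centered at the
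origin and a continuous map $b\mapsto t(b)$ on $B$ such that the manifold
$M_b=M\bigl(t(b)\bigr)$ of \eqref{e:family} satisfies $a_j(M_b)=b_j$ for
$j=1,\dots,m$. The scale factors range over a compact set, so the
injectivity radii of all $M_b$ exceed some $r_0>0$. The universal covers
are homogeneous, and hence the volume of a ball of radius $r\leq r_0$ does
not depend on its center. By Taylor's formula,
\[
\frac{V_{M_b}(r)}{\kappa_nr^n}=1+\sum_{j=1}^mb_jr^{2j}+E(b,r),
\qquad\bigl|E(b,r)\bigr|\leq c\,r^{2m+2},
\]
where $E$ is continuous in $b$ and $c$ does not depend on $b$.

The matrix $W=(r_i^{2j})_{i,j=1}^m$ is invertible. For
$0<\varepsilon<r_0/r_m$, the $m$ equations
$V_{M_b}(\varepsilon r_i)=\kappa_n(\varepsilon r_i)^n$ are therefore
equivalent to
\[
b_j=-\varepsilon^{-2j}\sum_{i=1}^m(W^{-1})_{ji}\,E(b,\varepsilon r_i),
\qquad j=1,\dots,m.
\]
The right hand side is continuous in $b$, and it is $O(\varepsilon^2)$
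uniformly on $B$. For small $\varepsilon$ it maps $B$ into itself, and
Brouwer's fixed point theorem provides a solution $b$. Multiplying all the
distances in $M_b$ by $1/\varepsilon$ we obtain the required manifold.

Now we prove (b). Let $\phi$ be a positive smooth function on an open
interval $I$, and let $Y$ be a closed locally homogeneous $n$-manifold or
$\R^n$, with metric $g_Y$. We write $I\times_\phi Y$ for $I\times Y$ with
the metric $g=\dlat x^2+\phi(x)^2g_Y$.

The distance between $(x,y)$ and $(x',y')$ equals the distance between
$(x,0)$ and $(x',\delta)$ in the surface $I\times_\phi\R$, where
$\delta=d_Y(y,y')$. Indeed, the map
$(x'',y'')\mapsto\bigl(x'',d_Y(y,y'')\bigr)$ does not increase lengths.
Conversely, neither does the retraction of the surface onto the strip
$I\times[0,\delta]$, and a shortest geodesic of $Y$ carries this strip into
$I\times_\phi Y$ preserving lengths. The retraction also shows that the
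distance is non-decreasing in $\delta$. Hence, for small $r$,
\[
V_{I\times_\phi Y}\bigl((x,y),r\bigr)
=\int_{x-r}^{x+r}\phi(x')^n\,V_Y\bigl(\delta(x',r)\bigr)\,\dlat x',
\]
with radii $\delta(x',r)=O(r)$ which do not depend on $Y$. Replacing $Y$ by
a manifold with the same first $m$ volume coefficients changes this
integral by $O(r^{n+2m+3})$. So it does not change the first $m$ volume
coefficients of the warped product.

We apply this to
\[
\R^{n+1}\setminus\{0\}=(0,\infty)\times_x\s^n\quad\text{ and }\quad
\h^{n+1}=\R\times_{\e^x}\R^n,
\]
replacing $\s^n$ and $\R^n$ by the closed non-Einstein manifolds $Y$ of
Corollary \ref{c:space_forms}. The Ricci tensors of the new warped products
satisfy, respectively,
\[
|\Ric|=x^{-2}\bigl|\Ric_Y-(n-1)g_Y\bigr|_Y\quad\text{ and }\quad
|\Ric+ng|=\e^{-2x}|\Ric_Y|_Y.
\]
Neither function is constant, and so these manifolds are not locally
homogeneous. The second one is complete because $Y$ is closed.
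\end{proof}

We close this section by observing that the roots of $Z_M$ prevent our
products from being counterexamples to the volume conjecture itself.

\begin{proposition}
For every manifold $M$ of the form \eqref{e:family}, $Z_M$ is an entire
function having a complex root. In particular, $a_j(M)\neq0$ for some $j$.
\end{proposition}

\begin{proof}
The volume density $\theta$ of each factor extends to an entire function
with $|\theta(v)|\leq c\,\e^{c|v|}$ for complex $v$. This is clear for the
surfaces. For the nilpotent groups, \eqref{e:geodesic} gives such a bound
for the exponential map, and hence for its Jacobian. So the series
$\E\theta\bigl(\sqrt{s}\,\xi\bigr)$ of each factor is an entire function of
order at most one, and $Z_M$ is their product. If $Z_{\s^2}$ had no root,
Hadamard's factorization theorem would make $\log Z_{\s^2}$ linear,
contrary to Lemma \ref{l:surfaces}.
\end{proof}

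\section{The heat invariants of locally homogeneous manifolds}\label{s:heat}

Let $M$ be a complete, locally homogeneous $n$-manifold. On the diagonal,
its heat kernel at time $s$ has an asymptotic expansion
$(4\pi s)^{-n/2}H_M(s)$, where
\[
H_M(s)=1+\sum_{j\geq1}h_j(M)s^j.
\]
The coefficients $h_j$ are local invariants, given by universal polynomials
in the curvature and its covariant derivatives, and
$A_j(M)=A_0(M)h_j(M)$ if $M$ is closed. Moreover,
$H_{M\times M'}=H_MH_{M'}$, $H_{M^t}(s)=H_M(ts)$, and $H_M=1$ if $M$ is
flat (see e.g. \cite{Gi}). So the numbers $\beta_j(M)$ defined by
\[
\log H_M(s)=\sum_{j\geq1}\beta_j(M)s^j
\]
satisfy the moment relation \eqref{e:moments}, and again we only have to
find both signs.

\begin{lemma}\label{l:heat}
If $j$ is odd, then $\beta_j(\s^5)=-\beta_j(\h^5)\neq0$. If $j$ is even,
then $\beta_j(\s^5)<0<\beta_j(P_N)$ for all large $N$.
\end{lemma}

\begin{proof}
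The eigenvalues of $\s^5$ are $k^2-4$, $k\geq2$, with multiplicities
$k^2(k^2-1)/12$. By Poisson's summation formula, its heat trace is
\[
\frac{\e^{4s}}{24}\sum_{k\in\Z}(k^4-k^2)\e^{-sk^2}
\sim\frac{\sqrt{\pi}}{32}\,s^{-5/2}\,\e^{4s}\Bigl(1-\frac{2s}{3}\Bigr).
\]
Thus $H_{\s^5}(s)=\e^{4s}(1-2s/3)$, which gives $\beta_1(\s^5)=10/3$ and
$\beta_j(\s^5)=-(2/3)^j/j$ for $j\geq2$. For constant curvature $K$ and
fixed dimension, $h_j$ is a constant multiple of $K^j$, and hence
$H_{\h^5}(s)=H_{\s^5}(-s)$.

The Laplacian of $P_N$ is the sum of the sub-Laplacian and
$\partial^2/\partial y^2$. Taking the Fourier transform in $y$ and using
Mehler's formula (see \cite{Ga}), its heat kernel on the diagonal equals
\[
\frac{1}{2\pi}\int_{\R}\e^{-s\zeta^2}
\Bigl(\frac{\zeta}{4\pi\sinh(s\zeta)}\Bigr)^N\dlat\zeta.
\]
The substitution $\zeta=g_0/\sqrt{2s}$ shows that
\[
H_{P_N}\Bigl(\frac{s}{N}\Bigr)=\E\Bigl(\frac{u}{\sinh u}\Bigr)^N,
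\qquad\text{where }\;u^2=\frac{sg_0^2}{2N}.
\]
The series under the expectation is regular in the sense of the proof of
Proposition \ref{p:limits}. Therefore $H_{P_N}(s/N)$ converges, coefficient
by coefficient, to $\E\exp(-sg_0^2/12)=(1+s/6)^{-1/2}$. So
$N^{-j}\beta_j(P_N)\to(-1)^j/(2j\,6^j)$, which is positive for even $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
We fix $N$ such that $\beta_j(P_N)>0$ for all even $j\leq m$. Let
$M_1=\s^5$, let $M_2$ be a closed hyperbolic $5$-manifold (these exist by
\cite{Bo}), and let $M_3$ be a closed quotient of $P_N$. By Lemma
\ref{l:heat}, the numbers $\ell_{ij}=\beta_j(M_i)$ satisfy condition (a) of
Proposition \ref{p:moment}. Hence there are indices $i_1,\dots,i_L$,
including $1$ and $2$, such that the tuple $(\beta_1,\dots,\beta_m)$ of
\[
X=M_{i_1}^{t_1}\times\dots\times M_{i_L}^{t_L}
\]
takes every value in $\R^m$ as the $t_l$ vary. Then so does
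$(h_1,\dots,h_m)$, and we choose the $t_l$ such that
$h_j(X)=\omega_j/\omega_0$ for $j=1,\dots,m$.

Let $n'(m)=\dim X+1$. For $n\geq n'(m)$ we take $M=X\times F$, where $F$ is
a flat torus of dimension $n-\dim X$ and volume $\omega_0/A_0(X)$. Then
$A_0(M)=\omega_0$ and $A_j(M)=\omega_0h_j(X)=\omega_j$ for $j=1,\dots,m$.
The factors $M_1$ and $M_2$ make the Ricci tensor of $M$ indefinite, which
finishes the proof.
\end{proof}

\end{document}
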